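# Polynomial Erdős–Szekeres bounds for convex bodies with boundedly many common tangents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dobbins, Holmsen and Hubard proved that a large family of plane convex bodies contains $n$ members in convex position, provided that any two members have at most $2k$ common tangents and any five are in convex position (any four if $k=2$). Their bound is doubly exponential in $n$. We prove a polynomial bound for every $k\ge 2$, and show that its degree must grow with $k$. We also prove an analogue for semialgebraic bodies in $\mathbb R^d$, and their conjectured cups–caps theorem for curves that may cross arbitrarily often.

## 1. Introduction

A *body* is a nonempty compact convex set. A family of bodies is in *convex position* if no member lies in the convex hull of the union of the others. A *common tangent* of two plane bodies is an oriented line that supports both and has both on its left. Logarithms are to base 2.

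Put $m_1=3$, $m_2=4$, and $m_k=5$ for $k\ge3$. For $n>k$, let $h_k(n)$ be the least $N$ with the following property: every family of at least $N$ plane bodies, any two with at most $2k$ common tangents and any $m_k$ in convex position, has $n$ members in convex position.

### Previous results

Dobbins, Holmsen and Hubard [4, Theorem 1.1] proved that $h_k(n)$ is finite, confirming a conjecture of Pach and Tóth [11]. The numbers $m_k$ cannot be lowered [4, 11]. The proof in [4] applies Ramsey's theorem for triples and gives
$$h_k(n)\le 2^{2^{c_kn}}.$$
The growth of $h_k(n)$ is posed as a main open question in [4, §7.3]. To my knowledge, this bound has not been improved for any $k\ge2$.

More is known in two special cases.

* For $k=1$ the growth is exponential: $2^{n-2}<h_1(n)\le 2^{n+O(\sqrt{n\log n})}$. The lower bound is the Erdős–Szekeres construction. The upper bound is due to Holmsen, Mojarrad, Pach and Tardos [5], extending work of Suk. For points, Hu, Shao and Shen [6] recently reduced the error term to $O(n^{1/3})$.
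* For *pairwise disjoint* bodies, polynomial bounds are known when any five [3] or any four [10] are in convex position. The bound for five is linear [14].

### New results

**Theorem 1.** There are absolute constants $C,c>0$ such that the following hold for all $n>k$.

1. $h_2(n)\le n^C$.
2. For every $k\ge3$,
$$\left\lfloor\frac{n-3}{2k-3}\right\rfloor^{k-1}<h_k(n)\le 2^{2^{Ck\log k}}\;n^{Ck^2\log k}.$$
3. $h_k(n)>2^{2^{ck}}$ for all sufficiently large $k$.

Thus, under exactly the hypotheses of [4], $h_k(n)$ has polynomial growth for every $k\ge2$. The degree must tend to infinity with $k$, and a doubly exponential dependence on $k$ is unavoidable. We do not determine the optimal degree, which lies between $k-1$ and $O(k^2\log k)$.

The method extends to higher dimensions. A set has *complexity at most $D$* if it is defined by a Boolean combination of at most $D$ polynomial inequalities of degree at most $D$.

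**Theorem 2.** For $d\ge2$ and $D\ge 1$ there is $C=C(d,D)$ such that the following holds for $n\ge2$. Every family of at least $n^C$ bodies in $\mathbb R^d$ of complexity at most $D$, any $2d+1$ of which are in convex position, has $n$ members in convex position. If $2d+1$ is replaced by $2d$ and $D\ge D_0(d)$, no finite bound exists, even for $n=2d+1$.

Finally, we prove the conjecture in [4, §7.4]. A *system of paths* is a finite family of graphs of continuous functions on $[0,1]$ with distinct endpoints, such that any two meet finitely often and cross wherever they meet, and no three share a point. It is *upper (lower) convex* if all its paths appear on its upper (lower) envelope. Let $R_3(n;8)$ be the Ramsey number for 8-colourings of triples.

**Theorem 3.** For $n\ge3$, every system of at least $R_3(n;8)$ pairwise crossing paths has an upper convex or lower convex subsystem of size $n$.

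The corresponding result [4, Theorem 1.4] requires a bound on the number of crossings per pair.

### Method

We attach to each body a bounded number of marked directions, such that it extends beyond any two other bodies in one of them. This turns a Ramsey problem for triples into one for a few graphs, and these graphs have polynomial Ramsey behaviour. The classification of regular systems in [4] is not used. The marks come from the following theorem.

**Kaiser's theorem** [7]. Consider a finite family of nonempty sets, each a union of at most $d$ closed intervals of a line. If no $\nu+1$ of them are pairwise disjoint, then some set of at most $(d^2-d+1)\nu$ points meets them all.

This also applies to intervals of integers, by rounding the points down.

## 2. Sequences of orders

Let $<_1,\dots,<_T$ be linear orders on a finite set $X$. We say that $x$ is *above* $y$ at *time* $t$ if $y<_tx$. A pair *swaps* between times $t$ and $t+1$ if these two orders disagree on it. The sequence is an *$s$-sequence* if every pair swaps at most $s$ times, where $s\ge1$.

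A set $Y\subseteq X$ is *convex* if each of its elements is the top element of $Y$ at some time. The sequence is *$m$-convex* if all sets of at most $m$ elements are convex.

**Theorem 4.** Let $n\ge2$.

(a) Put $r=s^2+s+1$ and $\Gamma=s^2(32r)^7$. Every 5-convex $s$-sequence on at least $2^{2r^s+1}n^{r\log\Gamma}$ elements has a convex set of size $n$.

(b) There is an absolute constant $C$ such that every 4-convex 4-sequence on at least $n^C$ elements has a convex set of size $n$.

**Deduction of the upper bounds in Theorem 1.** Let $g_K(v)=\max_{p\in K}\langle p,v\rangle$ be the support function of $K$. By separation, a finite family is in convex position if and only if each member $K$ has a direction $v$ with $g_K(v)>g_{K'}(v)$ for all other members $K'$. This is an open condition on $v$.

Common tangents of $K,K'$ correspond to unit vectors with $g_K(v)=g_{K'}(v)$. Delete these finitely many vectors from the circle, for all pairs. Choose one vector in each remaining arc, list them in circular order, and at each of them order the bodies by their support functions. This gives a $2k$-sequence whose convex sets are exactly the subfamilies in convex position. Now apply Theorem 4. ∎

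In the same way, Theorem 4 gives polynomial bounds in parts (2) and (3) of [4, Theorem 1.5], on upper convex systems of paths.

## 3. A Ramsey lemma for marked sequences

Take an $s$-sequence on a set $X$ of size $N$. Give each $x\in X$ a time $t(x)$, called its *mark*. Write $x\to y$ if $x$ is above $y$ at time $t(x)$. The *graph of the marking* joins $x$ and $y$ when $x\to y$ and $y\to x$. **Every clique of this graph is a convex set.**

We first prove an elementary version of the cutting lemma of computational geometry. The subsequent passage from complete bipartite graphs to polynomial-size cliques follows a standard scheme, used for example in [1].

Say that $y$ *splits* $C\subseteq X$ if $x\to y$ holds for some but not all $x\in C$.

**Lemma 5.** For every integer $u\ge1$, the set $X$ can be partitioned into at most $su^3$ classes, each split by at most $4N/u$ elements.

*Proof.* Let $\Phi(t)$ be the total number of swaps up to time $t$, so $0\le\Phi(t)<sN^2/2$. Group the times into *slabs* according to the value of $\lfloor 2u^2\Phi(t)/N^2\rfloor$. There are at most $su^2$ slabs. Each is an interval within which fewer than $N^2/(2u^2)$ swaps occur.

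Put $g=\lfloor N/u\rfloor$. Call an element *calm* in a slab if it takes part in at most $g$ swaps there. In each slab, fewer than $N/u$ elements are not calm.

Let $\rho_t(y)\in\{0,\dots,N-1\}$ be the number of elements below $y$ at time $t$. Classify $x$ by the slab containing $t(x)$ and by the value
$$\lfloor\rho_{t(x)}(x)/(g+1)\rfloor\in\{0,\dots,u-1\}.$$
This gives at most $su^3$ classes.

Fix a class $C$ and a time $t_0$ in its slab. There is an integer $\lambda$ with $\lambda\le\rho_{t(x)}(x)\le\lambda+g$ for all $x\in C$. If $y$ is calm, then $|\rho_t(y)-\rho_{t_0}(y)|\le g$ throughout the slab. Hence, for calm $y$:

* if $\rho_{t_0}(y)<\lambda-g$, then $x\to y$ for every $x\in C$;
* if $\rho_{t_0}(y)\ge\lambda+2g$, then $x\to y$ for no $x\in C$.

So at most $3g$ calm elements split $C$. ∎

**Lemma 6.** Let $u\ge1$ be an integer. If the graph of the marking has at least $8N^2/u$ edges, then it contains a complete bipartite graph with both sides of size at least $N/(s^2u^7)$.

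*Proof.* Take the partition from Lemma 5. Delete every edge in which one end splits the class of the other. At most $4N^2/u$ edges are deleted. Hence some pair of classes $C,C'$ carries at least $4N^2/(s^2u^7)$ remaining edges. Put
$$A=\{x\in C: y\to x\text{ for all }y\in C'\},\qquad B=\{y\in C':x\to y\text{ for all }x\in C\}.$$
Each remaining edge between $C$ and $C'$ joins $A$ to $B$. Thus $|A||B|\ge4N^2/(s^2u^7)$, and both sets have the required size. Every element of $A$ is adjacent to every element of $B$. The sets are disjoint because $x\to x$ never holds. ∎

Now give each $x$ marks $t_1(x),\dots,t_r(x)$, and let $G_i$ be the graph of the marking $t_i$.

**Proposition 7.** Let $L,n\ge2$ be integers and $\Gamma=s^2(8rL^2)^7$. If $|X|\ge L\,n^{r\log\Gamma}$, then $X$ contains a convex set of size $n$, or a set of size $L$ spanning no edge of any $G_i$.

*Proof.* Suppose that every $L$-set spans an edge of some $G_i$. For nonempty $Y\subseteq X$, let $\omega_i(Y)$ be the clique number of $G_i[Y]$, and put $\Pi(Y)=\prod_i\omega_i(Y)\ge1$.

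Let $|Y|=M\ge L$. By averaging over $L$-subsets, the union of the graphs has at least $\binom M2/\binom L2\ge M^2/L^2$ edges in $Y$. Some $G_i[Y]$ therefore has at least $M^2/(rL^2)$ edges.

Apply Lemma 6 to the sequence restricted to $Y$, with $u=8rL^2$. We obtain disjoint sets $A,B\subseteq Y$ of size at least $M/\Gamma$, completely joined in $G_i$. Then $\omega_i(A)+\omega_i(B)\le\omega_i(Y)$. So one of them, say $Y'$, satisfies
$$|Y'|\ge|Y|/\Gamma,\qquad \Pi(Y')\le\Pi(Y)/2.$$

Since $|X|\ge L\Gamma^{r\log n}$, this step can be performed $\lfloor r\log n\rfloor+1$ times, starting from $X$. Hence $\Pi(X)>n^r$. Some $G_i$ has a clique of size $n$, and this clique is convex. ∎

## 4. Proof of Theorem 4(a)

Fix $x$. For $y,z\ne x$, possibly equal, let $J_x(y,z)$ be the set of times at which $x$ is above both $y$ and $z$. Its indicator function changes at most $2s$ times, so it is a union of at most $s+1$ intervals.

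By 5-convexity, **any two of the sets $J_x(y,z)$ intersect**. Kaiser's theorem therefore gives $r=s^2+s+1$ marks $t_1(x)\le\dots\le t_r(x)$ meeting all of them.

Choose such marks for every $x$, and define
$$S(x,y)=\{i\in[r]: x\text{ is above }y\text{ at time }t_i(x)\},\qquad \mathcal S(x)=\{S(x,y):y\ne x\}.$$
By the choice of marks, any two members of $\mathcal S(x)$ intersect. Consequently, for $x\ne y$,
$$\mathcal S(x)=\mathcal S(y)\ \Longrightarrow\ S(x,y)\cap S(y,x)\ne\emptyset\ \Longrightarrow\ xy\text{ is an edge of some }G_i.\tag{1}$$

The indicator function of $S(x,y)$ on $[r]$ changes at most $s$ times. There are at most $2\sum_{j\le s}\binom{r-1}j\le2r^s$ such sets, and hence at most $2^{2r^s}$ possibilities for $\mathcal S(x)$. So $\mathcal S$ is constant on a set $X'$ of size at least $2n^{r\log\Gamma}$. (Pigeonholing on families of sets in this way is familiar from the theory of scrambling orders [13].)

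By (1), every pair in $X'$ is an edge of some $G_i$. Proposition 7, applied to $X'$ with $L=2$, gives a convex set of size $n$. ∎

## 5. Proof of Theorem 4(b)

Under 4-convexity the sets $J_x(y,z)$ need not intersect one another, so we pierce slightly larger sets.

Write $\prec$ for $<_1$. Let $c_{xy}(t)\in\{0,\dots,4\}$ be the number of swaps of the pair $\{x,y\}$ up to time $t$. It is nondecreasing in $t$.

For $y\prec x\prec z$, put $\alpha=c_{yx}$ and $\beta=c_{xz}$. Then $x$ is above $y$ exactly when $\alpha$ is even, and above $z$ exactly when $\beta$ is odd. Define
$$U_x(y,z)=\{t:\alpha(t)\text{ is even and }\alpha(t)\ne\beta(t)\},$$
$$V_x(y,z)=\{t:\beta(t)\text{ is odd and }\alpha(t)\ne\beta(t)\}.$$
Both sets contain the nonempty set $J_x(y,z)$. Each is a union of at most five intervals, since $(\alpha,\beta)$ changes at most eight times.

**Lemma 8.** There is an absolute constant $\nu$ such that, for each $x$, no $\nu+1$ of the sets $U_x(y,z)$ are pairwise disjoint. The same holds for the sets $V_x(y,z)$.

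*Proof.* Suppose that $W_1,W_2,\dots$ is a sufficiently long list of pairwise disjoint sets, where either $W_\ell=U_x(y_\ell,z_\ell)$ for all $\ell$ (case U), or $W_\ell=V_x(y_\ell,z_\ell)$ for all $\ell$ (case V). Let $\gamma_\ell=(\alpha_\ell,\beta_\ell)$ be the corresponding counters.

Colour each pair $\ell<\ell'$ by the set
$$\{(\gamma_\ell(t),\gamma_{\ell'}(t)):t\in[T]\}\subseteq\{0,\dots,4\}^4.$$
By Ramsey's theorem we may assume that all pairs among $1,\dots,5$ have the same colour $\mathcal R$. The counters are nondecreasing, so $\mathcal R$ is a chain in the coordinatewise order. This has two consequences at every fixed time.

**(A)** If $a<b<c$, then $\gamma_a\le\gamma_b\le\gamma_c$ or $\gamma_a\ge\gamma_b\ge\gamma_c$. Indeed, $(\gamma_a,\gamma_b)$ and $(\gamma_b,\gamma_c)$ are comparable.

**(B)** If $a<b<c<d$, then $\gamma_a=\gamma_b$ or $\gamma_c=\gamma_d$. Indeed, by (A) both $\gamma_b$ and $\gamma_c$ lie between $\gamma_a$ and $\gamma_d$, while $(\gamma_a,\gamma_d)$ and $(\gamma_b,\gamma_c)$ are comparable.

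By 4-convexity there is a time $t$ at which $x$ is above $y_1,z_3,y_5$, and a time $t'$ at which $x$ is above $z_1,y_3,z_5$.

Consider either of these times. If $\gamma_1=\gamma_3$, then this common vector has even first and odd second coordinate. The time would then lie in $W_1\cap W_3$, which is impossible. So $\gamma_1\ne\gamma_3$, and likewise $\gamma_3\ne\gamma_5$. Applying (B) to $(1,2,3,5)$ and $(1,3,4,5)$ gives
$$\gamma_1=\gamma_2\quad\text{and}\quad\gamma_4=\gamma_5\qquad\text{at both }t\text{ and }t'.\tag{2}$$
By disjointness, neither $t$ nor $t'$ lies in $W_1\cup W_5$. It follows that:

* At time $t$, the numbers $\alpha_1,\alpha_5$ are even, so $\beta_1,\beta_5$ are even. The latter are distinct, since the odd number $\beta_3$ lies between them. In case U, moreover, $\alpha_1=\beta_1$ and $\alpha_5=\beta_5$.
* At time $t'$, the numbers $\beta_1,\beta_5$ are odd, so $\alpha_1,\alpha_5$ are odd. The latter are distinct, since the even number $\alpha_3$ lies between them. In case V, moreover, $\beta_1=\alpha_1$ and $\beta_5=\alpha_5$.

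Let $\kappa=\alpha$ in case U and $\kappa=\beta$ in case V. Then $\kappa_1(t),\kappa_5(t)$ are distinct even numbers, and $\{\kappa_1(t'),\kappa_5(t')\}=\{1,3\}$.

The projection of $\mathcal R$ to its two $\kappa$-coordinates is a chain. By (2), it contains $(1,1)$ and $(3,3)$. It also contains $(\kappa_1(t),\kappa_5(t))$. But 1 or 3 lies strictly between the entries of this last pair, which contradicts comparability. ∎

By Lemma 8 and Kaiser's theorem, there is an absolute constant $r$ such that each $x$ has marks $t_1(x),\dots,t_r(x)$ meeting every set $U_x(y,z)$ and every set $V_x(y,z)$.

Choose $L$ so that every colouring of the pairs of an $L$-set with $5^{2r}$ colours has a monochromatic 7-set. By Proposition 7, it suffices to show that every $L$-set spans an edge of some $G_i$.

Suppose that some $L$-set spans no such edge. By the choice of $L$, it contains $x_0\prec\dots\prec x_6$ for which there are numbers $a_i,b_i$ with
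$$c_{xy}(t_i(y))=a_i,\qquad c_{xy}(t_i(x))=b_i$$
for all $i\in[r]$ and all $x\prec y$ among these seven elements. Since there are no edges, no $i$ has $a_i$ even and $b_i$ odd.

The counters $(\alpha,\beta)$ of the triple $x_0\prec x_1\prec x_6$ equal $(a_i,b_i)$ at time $t_i(x_1)$. Some mark $t_i(x_1)$ lies in $U_{x_1}(x_0,x_6)$, and for this $i$ the numbers $a_i,b_i$ are distinct and even. Some mark $t_j(x_1)$ lies in $V_{x_1}(x_0,x_6)$, and for this $j$ the numbers $a_j,b_j$ are distinct and odd.

Thus $(a_j,b_j)$ is $(1,3)$ or $(3,1)$. The counters are monotone, so $(a_i,b_i)$ is comparable to $(a_j,b_j)$. This forces
$$(a_i,b_i)=(a_j,b_j)\pm(1,1).$$
In particular, $\{a_i,a_j\}$ and $\{b_i,b_j\}$ are disjoint sets, each consisting of two consecutive integers.

For $1\le p\le5$, let $I_p$ be the time interval with endpoints $t_i(x_p)$ and $t_j(x_p)$. If $p<q$, then $c_{x_px_q}$ takes values in $\{b_i,b_j\}$ on $I_p$ and in $\{a_i,a_j\}$ on $I_q$. So the five intervals are pairwise disjoint.

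At time $t_i(x_p)$ the order from bottom to top is $x_0,x_p,x_6$. At time $t_j(x_p)$ it is $x_6,x_p,x_0$. Hence $x_0$ and $x_6$ swap within each $I_p$, giving five swaps. This contradiction proves Theorem 4(b). ∎

## 6. Lower bounds

We use the following standard fact, for $d\ge2$.

**(F)** If $f$ is a $C^2$ function on the unit sphere of $\mathbb R^d$, then $\Lambda+f$ is the support function of a body for every sufficiently large constant $\Lambda$.

Indeed, the 1-homogeneous extension of $\Lambda+f$ then has positive semidefinite Hessian away from the origin.

Collections of orders were represented by plane bodies in [12, 8]. We need a representation that controls the number of tangents. As in [4, §7.1], we obtain it from (F).

**Lemma 9.** Suppose that each pair swaps at most $2k$ times in the cyclic sequence $<_1,\dots,<_T,<_1$. Then there are plane bodies $K_x$ ($x\in X$), any two with at most $2k$ common tangents, whose subfamilies in convex position correspond exactly to the convex subsets of $X$.

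*Proof.* Pass from each order to the next by adjacent transpositions, as follows. Move the top element of the new order up to the top, then its second element up to second place, and so on. This transposes each pair on which the two orders disagree exactly once, and no other pair.

During this process each element first moves only down, and then only up. So the set of elements below it is always contained in the set below it in the old order, or in the set below it in the new order. Inserting the intermediate orders therefore changes neither the convex sets nor the numbers of swaps.

Divide the circle into consecutive arcs, one for each transposition. On each arc put
$$f_x=(1-\varphi)\rho(x)+\varphi\rho'(x).$$
Here $\rho(x)$ and $\rho'(x)$ are the ranks of $x$ before and after the transposition. The function $\varphi$ is smooth, increases strictly from 0 to 1, and has all derivatives zero at the endpoints.

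The functions $f_x$ are smooth. On each arc only the two transposed functions meet, and they meet once. By (F), we may take $K_x$ to have support function $\Lambda+f_x$, with a common constant $\Lambda$. ∎

### The lower bound in Theorem 1(2)

Put $m=k-1$ and $q=\lfloor(n-3)/(2k-3)\rfloor$. We may assume $q\ge2$. Let $X=[q]^m$, with lexicographic order $\prec$. An *$i$-block* is a maximal set of elements that share their first $i$ coordinates. We concatenate three lists of orders.

* **$P(i,a,w)$**, for $1\le i<m$, $a\in[q]$ and $w\in[q]^{m-i}$, listed lexicographically in $(i,a,w)$. Start from $\prec$. In each $(i-1)$-block, move the $i$-block with $i$th coordinate $a$ to the top. Then move the element of that $i$-block ending in $w$ to the bottom of that $i$-block.
* **$Q(a)$**, for $a=q,q-1,\dots,1$. Start from $\prec$. Reorder each $(m-1)$-block so that its last coordinates, from bottom to top, are $1,\dots,a-1,q,q-1,\dots,a$.
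* **$R(z)$**, for $z\in X$, in any order. Reverse $\prec$ and move $z$ to the bottom.

*Swaps.* Let $x\prec y$ first differ in coordinate $\ell$. We count the runs of times at which $x$ is above $y$.

Among the orders $P(i,\cdot,\cdot)$, this happens once if $i<\ell$, namely when $(a,w)=(y_i,\dots,y_m)$. It happens on the single run $a=x_\ell$ if $i=\ell$, and never if $i>\ell$. So the first list contributes at most $m-1$ runs.

In the second list it happens exactly when $\ell=m$ and $a\le x_m$, which is a final segment of that list. In the third list it happens except at $R(x)$. These two lists together contribute at most two runs.

There are at most $m+1=k$ runs in total, so the pair swaps at most $2k$ times cyclically.

*The sequence is 5-convex.* Take $x$ and at most four other elements. "Larger" and "smaller" refer to $\prec$.

If at most one of them is smaller than $x$, use $R(z)$ with $z$ that element, or with any $z\ne x$ if there is none.

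Otherwise at most two are larger than $x$. If none is larger, use $Q(q)$, which equals $\prec$. In the remaining case, let $i$ be the first coordinate in which one of the larger elements differs from $x$. All the larger elements then lie in the $(i-1)$-block of $x$.

* If $i=m$, use $Q(x_m)$.
* If $i<m$, at most one larger element lies in the $i$-block of $x$. Let $w$ consist of its last $m-i$ coordinates. If there is no such element, take any $w\ne(x_{i+1},\dots,x_m)$. Use $P(i,x_i,w)$.

In each case $x$ is above all the chosen elements.

*Convex sets are small.* Fix a nonempty $Y\subseteq X$. For fixed $(i,a)$, the order of the $i$-blocks in $P(i,a,w)$ does not depend on $w$. The top element of $Y$ is one of the two largest elements of $Y$ in the highest $i$-block meeting $Y$. So the first list gives at most $2(m-1)q$ different top elements.

The second list gives at most $q$ top elements. In the third, the top element is one of the two smallest elements of $Y$. A convex set therefore has size at most
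$$2(m-1)q+q+2=(2k-3)q+2<n.$$
Lemma 9 now gives $h_k(n)>q^{k-1}$. ∎

### Proof of Theorem 1(3)

By a theorem of Hajnal and Spencer [13], an $N$-set has $O(\log\log N)$ linear orders such that each element of each 5-subset is the top of that subset in one of them. For large $k$ we thus get a 5-convex sequence of at most $k$ orders on at least $2^{2^{ck}}$ elements. Each pair swaps at most $k$ times cyclically, and each convex set has at most $k<n$ elements. Apply Lemma 9. ∎

## 7. Proof of Theorem 2

We use quantifier elimination and the bound $O(p^{d-1})$ on the number of sign patterns of $p$ polynomials of bounded degree on $\mathbb R^{d-1}$; see [2]. We also use two theorems.

* **Matoušek [9].** Suppose that any $p$ sets of a set system have a Venn diagram with $o(p^d)$ nonempty cells. Then there is $r$ such that every finite subfamily in which any $d$ sets have a common point can be pierced by $r$ points.
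* **Alon, Pach, Pinchasi, Radoičić and Sharir [1].** A graph on $N$ points defined by a fixed symmetric semialgebraic relation has a clique or an independent set of size at least $N^\delta$, where $\delta>0$ depends only on the relation.

**Upper bound.** All constants below depend only on $d$ and $D$. After losing a constant factor, we may assume that the bodies are defined by the same Boolean formula, so that each is specified by a vector of coefficients. Let $N$ be their number. By quantifier elimination, $g_K(v)>g_{K'}(v)$ is a fixed semialgebraic condition on $v$ and the two coefficient vectors.

Represent directions by points $v$ on the boundary of $[-1,1]^d$, and put
$$J_K(K',K'')=\{v:g_K(v)>g_{K'}(v)\text{ and }g_K(v)>g_{K''}(v)\}.$$
Working on each facet of the cube, we see that any $p$ such sets have $O(p^{d-1})$ Venn cells. For fixed $K$, any $d$ of these sets intersect, because any $2d+1$ bodies are in convex position. Matoušek's theorem gives a bounded number $r$ of marked directions for $K$ that meet all of them.

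Define $\mathcal S(K)$ and $G_1,\dots,G_r$ as before, with "above at $v$" meaning a strictly larger support value. Implication (1) still holds. So there are at least $N/2^{2^r}$ bodies on which the union of the $G_i$ is complete.

Each $G_i$ is defined by a fixed semialgebraic relation on pairs consisting of a coefficient vector and a mark. Applying the second theorem $r$ times, we obtain at least $(N/2^{2^r})^{\delta^r}$ bodies on which every $G_i$ is complete or empty. Some $G_i$ is complete on them, so they are in convex position.

**Sharpness.** Take any finite set $X\subset(0,1/d)$. Choose $\varepsilon>0$ smaller than half the least gap in $X\cup\{0\}$, and put $\psi(\xi)=\max(0,1-\xi^2/\varepsilon^2)^3$. For unit vectors $v$, define
$$f_x(v)=xv_d-2\sum_{i<d}\psi(v_i-x).$$
By (F), for large $\Lambda$ the functions $\Lambda+f_x$ are support functions of bodies $K_x$. By quantifier elimination, the complexity of these bodies is bounded in terms of $d$ alone.

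For each $v$, the sum is nonzero for at most $d-1$ values of $x$. Suppose that $x$ is the unique maximiser of $f_y(v)$ over $y\in Y\subseteq X$. If $v_d\ge0$, the sum must be nonzero for every larger $y\in Y$. If $v_d\le0$, it must be nonzero for every smaller $y\in Y$. So $x$ is among the $d$ largest or the $d$ smallest elements of $Y$. Hence no $2d+1$ bodies are in convex position.

Conversely, let $x\in Y$ with $|Y|=2d$. If at most $d-1$ elements of $Y$ are larger than $x$, take them as the coordinates $v_1,\dots,v_{d-1}$, padded with zeros, and take $v_d>0$. Otherwise do the same with the at most $d-1$ smaller elements, and take $v_d<0$. In both cases $x$ is the unique maximiser. So any $2d$ bodies are in convex position. ∎

## 8. Proof of Theorem 3

Order the paths arbitrarily, and fix one crossing point $p_{xy}$ for each pair $x<y$. Colour each triple $x<y<z$ by three signs $(\lambda,\mu,\rho)$, which record whether

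* $x$ passes above or below $p_{yz}$ (the sign $\lambda$);
* $y$ passes above or below $p_{xz}$ (the sign $\mu$);
* $z$ passes above or below $p_{xy}$ (the sign $\rho$).

Take a monochromatic set $x_1<\dots<x_n$. Two of its three signs agree.

* If $\lambda=\rho$, select the points $p_{x_ix_{i+1}}$ for $i<n$.
* If $\lambda=\mu$, select the points $p_{x_ix_n}$ for $i<n$.
* If $\mu=\rho$, select the points $p_{x_1x_i}$ for $i>1$.

Each of the $n$ paths contains a selected point. At every selected point, the other $n-2$ paths all pass on the side given by the repeated sign.

If that side is "below", then one of the two crossing paths is on the upper envelope just to the left of the point, and the other is just to the right. So the subsystem is upper convex. If the side is "above", it is lower convex. ∎
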